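# The Complexity of Quantified Constraint Satisfaction: Polylogarithmic Collapsibility and an Infinite Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The quantified constraint satisfaction problem (QCSP) over a finite constraint language is known to realize seven complexity classes: P, NP, coNP, DP, $\Theta_2^P$, $\Pi_2^P$, and PSPACE. Zhuk has asked whether there are others, and has suggested that there may be none.

This paper gives infinitely many more, under standard assumptions. For each $k\ge1$, we construct a finite language whose QCSP is complete for the subclass of coNP in which only $O(\log^k n)$ bits are guessed. Under the Exponential Time Hypothesis, these problems are pairwise inequivalent, and for $k\ge2$ they are neither in P, nor NP-hard, nor coNP-hard. The languages have the type of semilattice polymorphism that Chen's three-element classification excludes, and they satisfy a form of his collapsibility property whose width is $\Theta(\log^k s)$ on instances with $s$ constraints. A variant construction shows, under a stronger assumption, that five of the six dichotomies proposed by Zhuk fail.

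## 1 Introduction

**Background.** An instance of the *quantified constraint satisfaction problem* is a conjunction of constraints over a finite domain, preceded by universal and existential quantifiers. We write $\mathsf{QCSP_c}(\Gamma)$ for the problem of deciding such sentences when the relations come from a fixed language $\Gamma$ and constants are allowed. Its existential fragment $\mathsf{CSP_c}(\Gamma)$ is always in P or NP-complete, by the theorem of Bulatov [2] and Zhuk [13].

Chen [4] introduced *collapsibility*, under which an instance is true as soon as it is true whenever all but boundedly many universal variables are replaced by a constant. He identified *sink algebras* as the obstruction to collapsibility, apart from the known obstruction to CSP tractability. From this he deduced that, on three elements, $\mathsf{QCSP_c}(\Gamma)$ is in P or NP-hard unless $\Gamma$ is preserved by a particular semilattice operation.

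The positive results were later extended to all languages with polynomially generated powers [5, 12, 3]. Zhuk and Martin [15] completed the three-element classification with constants: the problems are in P, NP-complete, coNP-complete, or PSPACE-complete. On larger domains they found DP-complete and $\Theta_2^P$-complete problems. Zhuk [14] then proved that every QCSP is in $\Pi_2^P$ or PSPACE-complete, and found a $\Pi_2^P$-complete one. He asked whether any class other than these seven occurs [14, Question 4], and considered it highly possible that none does. He also proposed six dichotomies that would establish this [14, Question 5]. The last of them says that every QCSP is in P, NP-hard, or coNP-hard.

**Contributions.** We show that the languages left aside by the collapsibility method contain an infinite hierarchy. Let $\forall_k\mathrm P$ and $\forall_k\mathrm{NP}$ be the classes obtained from P and NP by quantifying universally over $O(\log^k n)$ bits.

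**Theorem 1.1** *For every $k\ge1$ there are finite constraint languages $\Gamma_k\subseteq\Gamma_k^+$, with $7k+16$ domain elements and relations of arity at most four, such that the following hold.*

1. *$\mathsf{QCSP_c}(\Gamma_k)$ is $\forall_k\mathrm P$-complete, and $\Gamma_k$ has a flat semilattice polymorphism.*
2. *$\mathsf{QCSP_c}(\Gamma_k^+)$ is $\forall_k\mathrm{NP}$-complete.*
3. *An instance over $\Gamma_k^+$ with $s\ge1$ constraints is true if and only if all its $(\lfloor\log_2(s+1)\rfloor^k+2)$-collapsings are true. This width is optimal up to a constant factor, already over $\Gamma_k$.*

The theorem is unconditional. Separating the classes requires an assumption, since all of them lie between P and PSPACE. Under the Exponential Time Hypothesis (ETH), the problem $\mathsf{QCSP_c}(\Gamma_k)$, for $k\ge2$, can be solved in time $2^{O(\log^k n)}$ but not in time $2^{o(\log^k n)}$. The weaker assumption $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$ already yields infinitely many inequivalent QCSPs. So, under this assumption, no finite list of complexities can extend the three-element theorems of [4, 15] to all domains.

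The idea is to let an instance evaluate an arbitrary Boolean circuit, but only on a set of universal variables for which it also supplies a *certificate*. A certificate is a system of identities between explicitly written polynomials, and the universal player wins if one of them is wrong. Certifying $N$ variables is possible with $2^{O(N^{1/k})}$ constraints, and a rank argument shows that $2^{\Omega(N^{1/k})}$ are necessary.

**Other related work.** The closest earlier constructions are those of Zhuk and Martin [15]. From them we take the device of encoding a gate by a relation that becomes vacuous on an extra domain element. They also observed that a QCSP can be tractable because the relations needed for hardness have only exponentially long definitions.

Idziak, Kawałek, and Krzaczkowski [7] used conjunctions of size $2^{O(N^{1/k})}$ to obtain ETH lower bounds for circuit problems over finite nilpotent algebras, and our lower bounds follow that pattern. Their quasi-polynomial upper bounds depend on an unproved hypothesis about modular circuits. Our certificates are designed so that the required size bound can be proved, by the standard rank method of communication complexity [11]. Intermediate CSPs were already known over infinite domains [1].

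**Organization.** Section 2 fixes notation. Section 3 gives a normal form for instances over languages built from sorted rules. Section 4 defines $\Gamma_k$ and $\Gamma_k^+$ and characterizes their true instances. Section 5 proves Theorem 1.1, and Section 6 derives the separations.

## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$. Logarithms are to base two.

### 2.1 Quantified Constraint Satisfaction

A *constraint language* $\Gamma$ is a set of relations over a finite domain $A$. A *term* is a variable or a constant (an element of $A$), and a *constraint* applies a relation to a tuple of terms. An instance of $\mathsf{QCSP_c}(\Gamma)$ is a sentence $Q_1v_1\dots Q_mv_m\,\mathcal C$, where each $Q_i$ is $\forall$ or $\exists$ and $\mathcal C$ is a conjunction of constraints over $\Gamma$. We view it as the usual game. The sentence is true exactly when the existential player can satisfy $\mathcal C$ by a strategy in which each of her moves depends only on earlier universal moves.

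Allowing constants is equivalent to adding all relations $\{\omega\}$, $\omega\in A$, to $\Gamma$. In one direction, a constant can be replaced by an outermost existential variable constrained to equal it. In the other, a constraint $v\in\{\omega\}$ either makes the instance false outright or lets us substitute $\omega$ for $v$. Our results therefore also hold in the convention of [14, 15].

**Definition 2.1** [4] *A $(j,\omega)$-collapsing of an instance is obtained by retaining at most $j$ universal variables and replacing all the others by the constant $\omega$. A $j$-collapsing is a $(j,\omega)$-collapsing for some $\omega\in A$. A language is $j$-collapsible if every instance whose $j$-collapsings are all true is itself true.*

Every collapsing of a true instance is true.

### 2.2 Algebra

An operation is a *polymorphism* of $\Gamma$ if its coordinatewise application preserves every relation of $\Gamma$. For an element $*\in A$, the *flat semilattice* operation is given by $x\sqcap x=x$ and $x\sqcap y=*$ for $x\ne y$. On three elements this is the operation excluded in [4, Theorem 7.3]. A semilattice polymorphism places $\mathsf{CSP_c}(\Gamma)$ in P [9].

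All *polynomials* in this paper are multilinear polynomials over $\mathbb F_2$, multiplied using $\xi^2=\xi$ for each indeterminate $\xi$. Two polynomials are equal if and only if they define the same function. In particular, a polynomial depends on every indeterminate that it contains.

### 2.3 Complexity

Reductions are polynomial-time many-one reductions unless stated otherwise. Put $\lambda(n)=\lceil\log(n+2)\rceil$.

**Definition 2.2** *Let $\mathcal K$ be P or NP. A problem $K$ is in $\forall_k\mathcal K$ if there are an integer $\kappa\ge1$ and a problem $K'\in\mathcal K$ such that*
$$u\in K\iff (u,r)\in K'\text{ for all } r\in\{0,1\}^{(\kappa\lambda(|u|))^k}.$$

Thus $\forall_k\mathrm P$ consists of the complements of the problems in the limited nondeterminism class $\beta_k\mathrm P$ [10, 6]. The classes increase with $k$, and $\forall_1\mathrm P=\mathrm P$. Trying all $r$ gives
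$$\forall_k\mathrm P\subseteq\mathrm{DTIME}(2^{O(\log^kn)}),\qquad \forall_k\mathrm{NP}\subseteq\mathrm{NTIME}(2^{O(\log^kn)}).$$

We write $\mathrm{SUBEXP}=\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$. The class $\mathrm{NSUBEXP}$ is its nondeterministic analogue, and $\mathrm{SUBEXP}^{\mathrm{NP}}$ is its analogue with an NP oracle. ETH [8] states that, for some $\delta>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{\delta N})$.

## 3 Sorted Formulas

Our languages will be described by rules that act on several sorts of values. An arbitrary instance need not respect the sorts, and its constraints may depend on one another cyclically. In this section we reduce every instance to one that is well sorted and in which every existential variable has an acyclic definition.

Fix finitely many pairwise disjoint, non-empty finite sets, called *sorts*. One of them, $L$, is the sort of *labels*. Let $A$ be the union of the sorts together with a new element $*$.

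**Definition 3.1** *A rule of type $X_1\times\dots\times X_n\to Y$, where the $X_i$ and $Y$ are sorts and $Y\ne L$, is a relation $\rho\subseteq X_1\times\dots\times X_n\times Y$. Its first $n$ positions are inputs and its last is the output. It is functional if every input tuple has at most one output. The relation $\rho^*\subseteq A^{n+1}$ consists of the tuples $(t_1,\dots,t_{n+1})$ such that:*

- *(R1) the entry in each position of sort $X\neq L$ belongs to $X\cup\{*\}$;*
- *(R2) if $t_i\in X_i$ for all $i\in[n]$, then $(t_1,\dots,t_{n+1})\in\rho$.*

**Proposition 3.2** *If $\rho$ is functional, then $\sqcap$ is a polymorphism of $\rho^*$.*

**Proof.** Let $t,t'\in\rho^*$. Clearly $t\sqcap t'$ satisfies (R1). If all inputs of $t\sqcap t'$ lie in their sorts, then $t$ and $t'$ have these same inputs. Both tuples are then in $\rho$, so $t=t'=t\sqcap t'$. $\square$

**Definition 3.3** *A sorted formula is a quantified conjunction of atoms $\rho(t_1,\dots,t_{n+1})$, where the $\rho$ are rules, subject to the following conditions.*

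- *Every variable has a sort and ranges over it. Every term has the sort of each position that it occupies.*
- *The universal variables have sort $L$.*
- *The existential variables can be listed so that each is the output of an atom whose inputs are constants, universal variables, or variables earlier in the list. We fix such an atom and call it the definition of the variable.*

The order of the list need not agree with the quantifier prefix, and a variable may be the output of many atoms. For a sorted formula $\Psi$, let $\Psi^*$ be the instance obtained by replacing each $\rho$ by $\rho^*$ and letting all variables range over $A$.

Fix a label $\mathbf 1\in L$. For an instance or sorted formula $\Phi$ and a set $U'$ of its universal variables, let $\Phi[U']$ be the result of replacing the other universal variables by $\mathbf 1$.

**Lemma 3.4** *Fix a finite set of rules $\rho$, and let $\Gamma$ consist of the relations $\rho^*$. There is a polynomial-time algorithm that, given an instance $\Phi$ of $\mathsf{QCSP_c}(\Gamma)$ with $s$ constraints, does one of the following.*

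1. *It rejects. In this case $\Phi[\emptyset]$, and hence $\Phi$, is false.*
2. *It outputs a sorted formula $\Psi$ with at most $s$ atoms and the same universal variables. In this case $\Phi[U']$ and $\Psi[U']$ have the same truth value for every $U'$. In particular, so do $\Phi$ and $\Psi$.*

*Moreover, every sorted formula $\Psi$ has the same truth value as $\Psi^*$.*

**Proof.** Give the sort $L$ to each universal variable, and give each constant other than $*$ the sort containing it. Call a constraint *live* if each of its input terms has been given the sort of its position. As long as some live constraint has an unsorted existential variable as output, give that variable the output sort, and record the constraint as its definition. When this process stops, reject if

(i) a term with sort $X$ occupies a position whose sort is neither $X$ nor $L$, or

(ii) a live constraint has the constant $*$ as output.

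Otherwise, form $\Psi$ by keeping the live constraints, replacing $\rho^*$ by $\rho$, and dropping the unsorted variables. Since (i) and (ii) do not occur, $\Psi$ is a sorted formula.

Consider an assignment that satisfies the constraints of $\Phi$ and sends the universal variables into $L$. By (R2) and induction along the definitions, it sends every sorted variable into its sort. Such an assignment would violate (R1) in case (i) and (R2) in case (ii). This proves the first item. It also shows that, if we do not reject, a winning strategy for $\Phi$ restricts to a winning strategy for $\Psi$.

Conversely, suppose that the existential player wins $\Psi$. In $\Phi$, she gives the value $*$ to the unsorted variables. On the sorted variables she follows her strategy for $\Psi$, treating any universal move outside $L$ as $\mathbf 1$. Condition (R1) holds because (i) does not occur. We check (R2).

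- In a live constraint, either some input is a universal variable with value outside $L$, or all terms have the same values as in the simulated play of $\Psi$. In both cases (R2) holds.
- A constraint that is not live has an input which was not given the sort of its position. Either this input has value $*$, or it has another sort. In the latter case the position has sort $L$, as (i) does not occur, and the input takes a value in its own sort, which is not $L$. Hence (R2) holds vacuously.

So $\Phi$ and $\Psi$ have the same truth value. The algorithm treats universal variables and label constants alike, so on $\Phi[U']$ it produces $\Psi[U']$. Finally, for any sorted formula $\Psi$, on input $\Psi^*$ it recovers the sorts and atoms of $\Psi$. $\square$

## 4 Certified Sets

We now define the languages. We then attach polynomials to the terms of a sorted formula, and use them to bound the number of universal variables that a circuit can read. Throughout, $k\ge1$ is fixed.

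### 4.1 The Languages

The sorts are disjoint copies of the following sets:

- $L=\{0,1\}^3$, with elements written $(p,q,r)$, and with $\mathbf 1=(1,1,1)$;
- $M=\{0,1\}$ and $S=\{0,1\}$, which will carry monomials and sums of monomials;
- $W_i=\{0,1\}^3\setminus\{(1,1,0)\}$ for $i\in[k]$, with elements written $(a,b,e)$;
- $C=\{0,1,\mathrm{off}\}$, which will carry the values of a circuit.

Together with $*$, this gives $7k+16$ elements. We also write $W_0$ for $L$. The rules are as follows, with arithmetic in $\mathbb F_2$. Input tuples that are not mentioned have no output.

- $\mathsf{mulp},\mathsf{mulq}:M\times L\to M$ send $(\mu,(p,q,r))$ to $\mu p$ and $\mu q$, respectively.
- $\mathsf{add}:S\times M\to S$ sends $(f,\mu)$ to $f+\mu$.
- $\mathsf{join}_i:W_i\times W_{i-1}\times S\to W_i$, for $i\in[k]$, sends $((a,b,e),(a',b',e'),f)$ to $(aa',bb',f)$, provided that $f=e(1+a'+b')$.
- $\mathsf{read}:W_k\times L\to C$ sends $((a,b,e),(p,q,r))$ to $\mathrm{off}$ if $ab=0$, and to $r$ if $ab=pq=1$.
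- $\mathsf{nand}:C\times C\to C$ sends $(\mathrm{off},\mathrm{off})$ to $\mathrm{off}$, and a pair of bits $(c,c')$ to $1+cc'$.
- $\mathsf{guess}:W_k\to C$ relates $(a,b,e)$ to $\mathrm{off}$ if $ab=0$, and to both $0$ and $1$ if $ab=1$.

The output of $\mathsf{join}_i$ does lie in $W_i$. Indeed, if $aa'=bb'=1$, then $a=b=1$, so $e=1$ and $f=1+1+1=1$.

**Definition 4.1** *The language $\Gamma_k^+$ consists of the relations $\rho^*$ for all the rules above. The language $\Gamma_k$ is obtained by omitting $\mathsf{guess}^*$.*

All rules but $\mathsf{guess}$ are functional, so $\sqcap$ is a polymorphism of $\Gamma_k$ by Proposition 3.2.

### 4.2 From Terms to Polynomials

Let $\Psi$ be a sorted formula over these rules with at most $s$ atoms, where $s\ge1$, and put $\ell=\lfloor\log(s+1)\rfloor$. Let $U$ be its set of universal variables. Introduce indeterminates $p_x,q_x$ for $x\in U$. For $X\subseteq U$, write $p_X=\prod_{x\in X}p_x$ and $q_X=\prod_{x\in X}q_x$. An assignment $v:U\to L$ gives values to $p_x$ and $q_x$, namely the first two coordinates of $v(x)$.

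We attach the following polynomials to terms:

- $a(z)$ and $b(z)$ to a term $z$ of sort $L$;
- $[t]$ to a term $t$ of sort $M$ or $S$;
- $a(w)$, $b(w)$, and $e(w)$ to a term $w$ of sort $W_i$, for $i\in[k]$;
- $h(c)$ to a term $c$ of sort $C$.

For $x\in U$ we put $a(x)=p_x$ and $b(x)=q_x$. A constant of sort other than $C$ receives its own value or coordinates as constant polynomials. We put $h(0)=h(1)=1$ and $h(\mathrm{off})=0$. The polynomials of an existential variable $y$ are obtained by applying the middle column of the following table to the definition of $y$.

| Atom | Output identities | Side identity |
|---|---|---|
| $\mathsf{mulp}(t,z,y)$ | $[y]=[t]\,a(z)$ | |
| $\mathsf{mulq}(t,z,y)$ | $[y]=[t]\,b(z)$ | |
| $\mathsf{add}(t,t',y)$ | $[y]=[t]+[t']$ | |
| $\mathsf{join}_i(w,w',t,y)$ | $a(y)=a(w)a(w')$, $\;b(y)=b(w)b(w')$, $\;e(y)=[t]$ | $[t]=e(w)(1+a(w')+b(w'))$ |
| $\mathsf{read}(w,z,y)$ | $h(y)=a(w)b(w)$ | $h(y)=h(y)a(z)b(z)$ |
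| $\mathsf{nand}(c,c',y)$ | $h(y)=h(c)$ | $h(c)=h(c')$ |
| $\mathsf{guess}(w,y)$ | $h(y)=a(w)b(w)$ | |

**Observation 4.2** *Every attached polynomial has at most $s+1$ monomials, and all of them can be computed in polynomial time. For each identity in the table, the sum of its two sides has at most $4(s+1)$ monomials.*

**Proof.** By induction, the polynomials $a,b,h$ and those of sort $M$ are monomials or zero. If $t$ has sort $S$, following definitions backwards expresses $[t]$ as a constant plus at most $s$ polynomials of sort $M$. Each $e(w)$ is a constant or equals such a $[t]$. The remaining claims follow. $\square$

**Definition 4.3** *The formula $\Psi$ is consistent if every atom, whether or not it is a definition, satisfies its output and side identities. It is causal if, for each existential variable $y$, the polynomials attached to $y$ contain only indeterminates of universal variables that precede $y$ in the prefix.*

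Both properties can be tested in polynomial time, by Observation 4.2. The next lemma is the central step of the paper.

**Lemma 4.4** *Suppose that $\Psi$ is consistent. Let $w$ be a term of sort $W_i$, where $0\le i\le k$, with $a(w)b(w)\ne0$. Then $a(w)=p_X$ and $b(w)=q_X$ for a set $X\subseteq U$ with $|X|\le\ell^i$.*

**Proof.** We use induction on $i$. If $i=0$, then $w$ is a universal variable and $X=\{w\}$, or $w$ is a constant and $X=\emptyset$.

Let $i\ge1$. Following definitions backwards through their first inputs gives terms $w_0,\dots,w_n=w$ of sort $W_i$, where $w_0$ is a constant and $w_j$ is defined by an atom $\mathsf{join}_i(w_{j-1},w'_j,t_j,w_j)$. Then
$$a(w)=a(w_0)\prod_{j=1}^n a(w_j'),\qquad b(w)=b(w_0)\prod_{j=1}^n b(w_j'),$$
and none of these factors is zero. Since $(1,1,0)\notin W_i$, we have $w_0=(1,1,1)$. By induction, $a(w'_j)=p_{X_j}$ and $b(w_j')=q_{X_j}$ with $|X_j|\le\ell^{i-1}$. Put $X=X_1\cup\dots\cup X_n$. Then $a(w)=p_X$ and $b(w)=q_X$, and the side identities give
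$$e(w)=\prod_{j=1}^n\bigl(1+p_{X_j}+q_{X_j}\bigr).$$

Choose a minimal subfamily $Y_1,\dots,Y_d$ of the sets $X_j$ whose union is $X$. By minimality, each $Y_t$ has an element $x_t$ that lies in no other member of the subfamily. For $I\subseteq[d]$, let $\alpha_I\in\{0,1\}^U$ be zero exactly on $\{x_t:t\in I\}$. Let $E$ be the $2^d\times2^d$ matrix over $\mathbb F_2$ whose $(I,J)$ entry is the value of $e(w)$ at $p=\alpha_I$, $q=\alpha_J$.

If $I=J$, then every factor of $e(w)$ equals $1$. If $t$ lies in exactly one of $I$ and $J$, then $p_{Y_t}$ and $q_{Y_t}$ take different values, so the factor belonging to $Y_t$ vanishes. Hence $E$ is the identity matrix.

On the other hand, each monomial $p_Yq_Z$ of $e(w)$ contributes to $E$ a matrix of rank at most one. By Observation 4.2, we obtain $2^d\le s+1$. Thus $d\le\ell$ and $|X|\le d\,\ell^{i-1}\le\ell^i$. $\square$

### 4.3 Characterizing Truth

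Suppose that $\Psi$ is consistent. By Lemma 4.4 and induction along the definitions, each $h(c)$ is either zero or equal to $p_Xq_X$ for a set $X$ with $|X|\le\ell^k$. In the latter case we call $X$ the *scope* of $c$, and also of every atom with output $c$. Consistency has two further consequences.

- All terms of sort $C$ in one atom have the same polynomial $h$.
- In an atom $\mathsf{read}(w,z,y)$ with scope $X$, the term $z$ is either a variable in $X$ or a constant whose first two coordinates are $1$.

**Definition 4.5** *For a scope $X$ and $r\in\{0,1\}^X$, the Boolean system $B(X,r)$ has as unknowns the variables of sort $C$ with scope $X$. For each atom $\mathsf{nand}(c,c',y)$ with scope $X$, it has the equation $y=1+cc'$. For each atom $\mathsf{read}(w,z,y)$ with scope $X$, it has the equation $y=r(z)$, where $r(z)$ means the third coordinate of $z$ if $z$ is a constant.*

**Theorem 4.6** *A sorted formula $\Psi$ is true if and only if it is consistent and causal and all the systems $B(X,r)$ are satisfiable.*

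We first relate the polynomials to assignments. Call a term *auxiliary* if its sort is $M$, $S$, or one of $W_1,\dots,W_k$. Call an atom auxiliary if its output is. Given $v:U\to L$, the *prescribed value* of an auxiliary term is the value at $v$ of $[t]$, or of $(a(w),b(w),e(w))$, according to its sort.

**Lemma 4.7** *Let $v:U\to L$.*

1. *Suppose that an extension of $v$ satisfies all atoms. Then it gives the auxiliary terms their prescribed values, and it gives a term $c$ of sort $C$ the value $\mathrm{off}$ exactly when $h(c)$ vanishes at $v$. Moreover, all identities of all atoms hold at $v$.*
2. *If $\Psi$ is consistent, then the prescribed values lie in their sorts and satisfy the auxiliary atoms.*

**Proof.** In (1), the claims about values follow by induction along the definitions, comparing each rule with its output identities. Given these claims, the identities of an arbitrary atom, evaluated at $v$, are consequences of its rule.

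In (2), only membership in $W_i$ needs an argument. It follows by induction along the definitions, using the side identity of $\mathsf{join}_i$ and the remark preceding Definition 4.1. The identities of an auxiliary atom, evaluated at $v$, then say exactly that the atom is satisfied. $\square$

**Proof.** (Theorem 4.6) Suppose that the existential player has a winning strategy. It extends each $v:U\to L$ to a satisfying assignment. By Lemma 4.7(1), all identities hold at every $v$, so $\Psi$ is consistent.

Her move at $y$ determines the values at $v$ of the polynomials attached to $y$. That move depends only on the universal variables preceding $y$, so $\Psi$ is causal.

Given $X$ and $r$, choose $v$ with $v(x)=(1,1,r(x))$ for all $x\in X$. The resulting assignment gives bits to all terms with scope $X$, and these bits solve $B(X,r)$.

For the converse, fix a solution of each system $B(X,r)$. Let $v$ denote the moves of the universal player. The existential player proceeds as follows.

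- She gives each auxiliary variable its prescribed value.
- She gives a variable $y$ of sort $C$ the value $\mathrm{off}$ if $h(y)$ vanishes at $v$.
- Otherwise $y$ has a scope $X$. She plays its value in the fixed solution of $B(X,r)$, where $r$ lists the third coordinates of $v$ on $X$.

By causality, each move uses only values that have already been played. The auxiliary atoms hold by Lemma 4.7(2). Consider any other atom, with output $y$.

If $h(y)$ vanishes at $v$, then all terms of sort $C$ in the atom are $\mathrm{off}$. For $\mathsf{read}$ and $\mathsf{guess}$, the first input has $ab=0$. So the atom holds.

If $h(y)$ does not vanish at $v$, then all terms of sort $C$ in the atom are bits. For $\mathsf{read}$ and $\mathsf{guess}$, the first input has $ab=1$, and for $\mathsf{read}$ the second input has $pq=1$. A $\mathsf{guess}$ atom therefore holds, and a $\mathsf{read}$ or $\mathsf{nand}$ atom holds by its equation in $B(X,r)$. $\square$

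## 5 Completeness and Collapsibility

Theorem 4.6 supplies the upper bounds in Theorem 1.1. For the lower bounds, we show that Lemma 4.4 is tight up to a constant factor.

### 5.1 Building Certificates

**Lemma 5.1** *Let $m\ge1$ and $N=m^k$. Let $D(r,\gamma)$ be a NAND circuit with inputs $r\in\{0,1\}^N$ and a possibly empty list of further inputs $\gamma$. In time polynomial in $|D|+3^m$, one can construct a sorted formula $\Psi_D$ with prefix $\forall x_1\dots\forall x_N\exists\dots\exists$ and $O(|D|+N^23^m)$ atoms, with the following property.*

*An assignment $v(x_j)=(p_j,q_j,r_j)$ extends to a satisfying assignment if and only if either $p_jq_j=0$ for some $j$, or $D(r_1,\dots,r_N,\gamma)=1$ for some $\gamma$.*

*If the list $\gamma$ is empty, then $\Psi_D$ has no $\mathsf{guess}$ atoms.*

**Proof.** For a set $X$ of $m^i$ universal variables, where $0\le i\le k$, we build a term $w_X$ of sort $W_i$ with $a(w_X)=p_X$ and $b(w_X)=q_X$. If $i=0$, it is the variable in $X$.

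If $i\ge1$, partition $X$ into sets $X_1,\dots,X_m$ of size $m^{i-1}$, and build the terms $w_{X_j}$ recursively. For each $j\in[m]$, expand
$$E_j=\prod_{t=1}^j\bigl(1+p_{X_t}+q_{X_t}\bigr)$$
into its $3^j$ monomials. Each monomial is computed from the constant $1\in M$ by at most $N$ atoms $\mathsf{mulp}$ and $\mathsf{mulq}$. Summing the monomials with $\mathsf{add}$ atoms, starting from $0\in S$, gives a variable $t_j$ with $[t_j]=E_j$. Let $w_0=(1,1,1)\in W_i$, include the atoms $\mathsf{join}_i(w_{j-1},w_{X_j},t_j,w_j)$ for $j\in[m]$, and put $w_X=w_m$.

Every output here is a fresh variable, and the side identities hold because $e(w_j)=E_j$. Starting from $U=\{x_1,\dots,x_N\}$, the recursion treats at most $kN$ sets with $i\geq1$, each at a cost of $O(N3^m)$ atoms.

Now add an atom $\mathsf{read}(w_U,x_j,c_j)$ for each $j\in[N]$, an atom $\mathsf{guess}(w_U,c)$ for each input in $\gamma$, and a $\mathsf{nand}$ atom for each gate of $D$, all with fresh outputs. If $o$ is the variable carrying the output of $D$, also add $\mathsf{nand}(o,o,o')$ and $\mathsf{nand}(o,o',o)$, with $o'$ fresh. On bits, these two atoms say exactly that $o'=0$ and $o=1$.

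All terms of sort $C$ have $h=p_Uq_U$, and the formula is consistent. By Lemma 4.7, a satisfying extension of $v$ must use the prescribed values, and these values satisfy the auxiliary atoms. If some $p_jq_j=0$, then $w_U$ has $ab=0$, and setting all variables of sort $C$ to $\mathrm{off}$ satisfies the remaining atoms. Otherwise, the remaining atoms say that $D$ outputs $1$ on $(r_1,\dots,r_N)$ and the guessed bits. $\square$

**Proof.** (Theorem 1.1, parts 1 and 2) The polymorphism was noted after Definition 4.1.

For membership, let $\Phi$ be an instance of length $n$. Apply Lemma 3.4, and test the resulting formula for consistency and causality. If any of these steps fails, then $\Phi$ is false. Otherwise there are at most $n$ scopes, each of size at most $\lambda(n)^k$. Choose universally a string of $\lambda(n)^k$ bits. For each scope $X$, use its first $|X|$ bits as $r$, and check that $B(X,r)$ is satisfiable. By Theorem 4.6, $\Phi$ is true if and only if every string passes.

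Over $\Gamma_k^+$, this check is in NP. Over $\Gamma_k$, it is in P. There, each unknown of $B(X,r)$ is determined by the equation coming from its definition, so we can evaluate the unknowns in order and then test the other equations.

For hardness, let $K$, $K'$, and $\kappa$ be as in Definition 2.2. Given $u$, put $m=\kappa\lambda(|u|)$. Compute a polynomial-size NAND circuit $D$ such that $(u,r)\in K'$ if and only if $D(r,\gamma)=1$ for some $\gamma$. If $K'\in\mathrm P$, take $\gamma$ to be empty. Since $3^m$ is polynomial in $|u|$, the instance $\Psi_D^*$ can be computed in polynomial time. By Lemmas 5.1 and 3.4, it is true if and only if $u\in K$. $\square$

### 5.2 The Width of Collapsibility

We use a standard fact about sparse polynomials, whose proof we include.

**Fact 5.2** *A non-zero polynomial with at most $t$ monomials has a set of at most $\log t$ indeterminates such that the polynomial stays non-zero when $1$ is substituted for all other indeterminates.*

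**Proof.** For a single monomial, take the empty set. Otherwise, some indeterminate $\xi$ occurs in some but not all of the monomials. Write the polynomial as $g_0+\xi g_1$, where $g_0$ and $g_1$ are non-zero and do not contain $\xi$. One of them has at most $t/2$ monomials. Apply induction to it, and add $\xi$ to the resulting set. $\square$

**Proof.** (Theorem 1.1, part 3) Let $\Phi$ be a false instance with $s$ constraints. We find a set $U'$ of size at most $\ell^k+2$ such that $\Phi[U']$ is false. If the algorithm of Lemma 3.4 rejects, take $U'=\emptyset$. Otherwise it suffices to make $\Psi[U']$ false. The polynomials of $\Psi[U']$ arise from those of $\Psi$ by substituting $1$ for $p_x$ and $q_x$ whenever $x\notin U'$. By Theorem 4.6, there are three cases.

- *$\Psi$ is inconsistent.* Apply Fact 5.2 to the sum of the two sides of a failing identity. By Observation 4.2, this gives at most $\ell+2$ indeterminates. Let $U'$ consist of their variables. Then $\Psi[U']$ is inconsistent, and hence false.
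- *$\Psi$ is not causal.* Some polynomial attached to a variable $y$ contains an indeterminate $\xi$ of a later universal variable $x$. Write it as $g_0+\xi g_1$, with $g_0,g_1$ free of $\xi$ and $g_1\ne0$. Let $U'$ consist of $x$ and the at most $\ell$ variables given by Fact 5.2 for $g_1$. Then $\Psi[U']$ is not causal, and hence false.
- *$\Psi$ is consistent and some $B(X,r)$ is unsatisfiable.* Take $U'=X$, which has size at most $\ell^k$. The universal player wins by playing $(1,1,r(x))$ at each $x\in X$, since a satisfying assignment would solve $B(X,r)$.

For optimality, let $m\ge2$ and $N=m^k$. Fix $r^\circ\in\{0,1\}^N$ with exactly $\lfloor N/2\rfloor$ zeros. Let $D(r)$ be a circuit of size $O(N)$ that outputs $0$ only on $r^\circ$. Then $\Psi_D^*$ is a false instance over $\Gamma_k$ with $s=2^{\Theta(m)}$ constraints.

Consider a collapsing that retains fewer than $\lfloor N/2\rfloor$ universal variables. It replaces by the same constant two variables at which $r^\circ$ differs. Given any values for the retained variables, change all values outside $L$, including the constant if necessary, to $\mathbf 1$. The third coordinates of the resulting labels do not form $r^\circ$. By Lemma 5.1, the atoms of $\Psi_D$ can be satisfied for these labels.

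The same existential values satisfy $\Psi_D^*$ for the original universal values, because a constraint with a non-label in a label position satisfies (R2) vacuously. As all universal quantifiers come first, the collapsing is true. So width at least $\lfloor N/2\rfloor=\Omega(\log^ks)$ is necessary. $\square$

**Remark 5.3** Chen [4, Proposition 5.2 and Theorem 6.4] shows that a language is $j$-collapsible for some constant $j$ unless its algebra of idempotent polymorphisms has a sink or a G-set as a factor. The language $\Gamma_k$ is not $j$-collapsible for any constant $j$, and its semilattice polymorphism excludes G-sets. Its algebra therefore has a sink as a factor.

## 6 The Hierarchy

We now turn the completeness results into separations, beginning with tight bounds under ETH.

**Theorem 6.1** *Assume ETH, and let $k\ge2$. Then $\mathsf{QCSP_c}(\Gamma_k)$ can be solved in time $2^{O(\log^kn)}$ but not in time $2^{o(\log^kn)}$. Consequently, it is not in P, is neither NP-hard nor coNP-hard, and has no polynomial-time Turing reduction to $\mathsf{QCSP_c}(\Gamma_{k-1})$.*

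**Proof.** The upper bound follows from Theorem 1.1. Given a 3-CNF $\varphi$ with $N_0$ variables and no repeated clauses, put $m=\lceil N_0^{1/k}\rceil$. Let $D$ compute $\neg\varphi$, ignoring its surplus inputs. The instance $\Psi_D^*$ is true if and only if $\varphi$ is unsatisfiable, and it can be constructed in time $2^{O(m)}$. An algorithm with running time $2^{o(\log^kn)}$ would therefore solve 3-SAT in time $2^{o(N_0)}$.

NP-hardness or coNP-hardness would give a quasi-polynomial algorithm for 3-SAT. A Turing reduction to $\mathsf{QCSP_c}(\Gamma_{k-1})$ would give running time $2^{O(\log^{k-1}n)}$. Both are excluded by ETH. $\square$

For weaker assumptions we use padding.

**Observation 6.2** *Let $K$ be in coNP (respectively, $\Pi_2^P$). There is a constant $d$ such that, for every $j\geq1$, the problem $K$ reduces to $\mathsf{QCSP_c}(\Gamma_j)$ (respectively, $\mathsf{QCSP_c}(\Gamma_j^+)$) in time $2^{O(n^{d/j})}$.*

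**Proof.** Let the universally quantified string in the definition of $K$ have length $n^d$. Append to each input a separator and $2^{\lceil n^{d/j}\rceil}$ zeros. The padded length $n'$ satisfies $\lambda(n')^j\ge n^d$, so the padded problem is in $\forall_j\mathrm P$ (respectively, $\forall_j\mathrm{NP}$). Now apply Theorem 1.1. $\square$

**Theorem 6.3** *Assume $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$. Then the problems $\mathsf{QCSP_c}(\Gamma_k)$ have infinitely many different complexities up to polynomial-time Turing reductions. All but finitely many of them lie outside P, and none is NP-hard or coNP-hard.*

**Proof.** Hardness is excluded by the quasi-polynomial upper bounds. By completeness, $\mathsf{QCSP_c}(\Gamma_k)$ reduces to $\mathsf{QCSP_c}(\Gamma_j)$ whenever $k\le j$. If this chain had only finitely many complexities, all its members would Turing reduce to one problem $\mathsf{QCSP_c}(\Gamma_k)$. By Observation 6.2, each problem in coNP could then be solved in time $2^{O(n^{dk/j})}$ for every $j$, contrary to the assumption. Since the chain does not stabilize, only finitely many of its members are in P. $\square$

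The six dichotomies of [14, Question 5] assert that every QCSP is:

1. $\Pi_2^P$-hard or in $\Theta_2^P$;
2. $\Theta_2^P$-hard or in DP;
3. DP-hard or in $\mathrm{NP}\cup\mathrm{coNP}$;
4. NP-hard or in coNP;
5. coNP-hard or in NP;
6. in P, NP-hard, or coNP-hard.

Theorem 6.3 refutes the sixth if $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$. The analogous assumption one level higher in the polynomial hierarchy refutes four more.

**Theorem 6.4** *Assume $\Pi_2^P\not\subseteq\mathrm{SUBEXP}^{\mathrm{NP}}$. For all sufficiently large $k$, the problem $\mathsf{QCSP_c}(\Gamma_k^+)$ is neither coNP-hard nor in $\mathrm P^{\mathrm{NP}}$. Dichotomies 1, 2, 3, 5, and 6 are all false.*

**Proof.** If $\mathrm{coNP}\subseteq\mathrm{NSUBEXP}$, then $\Sigma_2^P\subseteq\mathrm{NSUBEXP}$, and a single padded oracle query gives $\Pi_2^P\subseteq\mathrm{SUBEXP}^{\mathrm{NP}}$. The assumption therefore implies $\mathrm{coNP}\not\subseteq\mathrm{NSUBEXP}$. In particular, $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$, so dichotomy 6 fails. Also, no $\mathsf{QCSP_c}(\Gamma_k^+)$ is coNP-hard, since each lies in nondeterministic quasi-polynomial time.

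If $\mathsf{QCSP_c}(\Gamma_k^+)$ were in $\mathrm P^{\mathrm{NP}}$ for infinitely many $k$, then Observation 6.2 would give $\Pi_2^P\subseteq\mathrm{SUBEXP}^{\mathrm{NP}}$. This proves the first claim. In each of dichotomies 1, 2, 3, and 5, the first alternative implies coNP-hardness and the second implies membership in $\mathrm P^{\mathrm{NP}}$. $\square$

**Remark 6.5** The fourth dichotomy holds for finite languages with constants, as a direct consequence of known results. Suppose that $\mathsf{QCSP_c}(\Gamma)$ is not NP-hard. Then $\mathsf{CSP_c}(\Gamma)$ is in P [2, 13]. The problem $\mathsf{QCSP_c}(\Gamma)$ is also not PSPACE-hard, so by the main theorem of [14], every false instance remains false when the universal player is confined to a suitable set of polynomially many plays. Given this set, the existence of a winning existential strategy is an instance of $\mathsf{CSP_c}(\Gamma)$ of polynomial size. Hence $\mathsf{QCSP_c}(\Gamma)$ is in coNP.

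The domain of $\Gamma_k$ grows with $k$, and our first intermediate problem has thirty elements, whereas by [15] there is none on three elements with constants. We do not know the least domain size at which intermediate problems appear, or whether a single domain supports infinitely many complexities. We also do not know whether the assumption in Theorem 6.3 can be weakened to $\mathrm P\ne\mathrm{NP}$.

## References

[1] M. Bodirsky and M. Grohe. Non-dichotomies in constraint satisfaction complexity. In *ICALP*, 2008.

[2] A. Bulatov. A dichotomy theorem for nonuniform CSPs. In *FOCS*, 2017.

[3] C. Carvalho, F. Madelaine, B. Martin, and D. Zhuk. The complexity of quantified constraints: collapsibility, switchability and the algebraic formulation. *ACM Transactions on Computational Logic*, 24(1), 2023. arXiv:2106.13154.

[4] H. Chen. The complexity of quantified constraint satisfaction: collapsibility, sink algebras, and the three-element case. *SIAM Journal on Computing*, 37(5), 2008. Numbering follows arXiv:cs/0607106.

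[5] H. Chen. Quantified constraint satisfaction and the polynomially generated powers property. *Algebra Universalis*, 65, 2011.

[6] J. Díaz and J. Torán. Classes of bounded nondeterminism. *Mathematical Systems Theory*, 23, 1990.

[7] P. Idziak, P. Kawałek, and J. Krzaczkowski. Intermediate problems in modular circuits satisfiability. In *LICS*, 2020. arXiv:2002.08626.

[8] R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. *Journal of Computer and System Sciences*, 62(2), 2001.

[9] P. Jeavons, D. Cohen, and M. Gyssens. Closure properties of constraints. *Journal of the ACM*, 44, 1997.

[10] C. Kintala and P. Fischer. Refining nondeterminism in relativized polynomial-time bounded computations. *SIAM Journal on Computing*, 9(1), 1980.

[11] K. Mehlhorn and E. Schmidt. Las Vegas is better than determinism in VLSI and distributed computing. In *STOC*, 1982.

[12] D. Zhuk. The size of generating sets of powers. *Journal of Combinatorial Theory, Series A*, 167, 2019.

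[13] D. Zhuk. A proof of the CSP dichotomy conjecture. *Journal of the ACM*, 67(5), 2020.

[14] D. Zhuk. $\Pi_2^P$ vs PSpace dichotomy for the quantified constraint satisfaction problem. In *FOCS*, 2024. Numbering follows arXiv:2404.03844.

[15] D. Zhuk and B. Martin. QCSP monsters and the demise of the Chen Conjecture. *Journal of the ACM*, 69(5), 2022. arXiv:1907.00239.
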